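\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\iprod}[1]{\langle#1\rangle}

\title[A short proof of well-posedness]{A short proof of well-posedness for
time-fractional advection-diffusion-reaction equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McLean, Mustapha, Ali and Knio on the
existence, uniqueness and stability of weak solutions to linear time-fractional
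advection-diffusion-reaction equations with variable coefficients and
square-integrable initial data. A product rule for the Riemann--Liouville
derivative converts the problem to a Volterra equation that is weakly singular
both in~$L_2$ and in~$H^1_0$, and the solution is its Neumann series. No
Galerkin approximation, energy estimate or compactness argument is needed.

\medskip
\noindent{\it MSC 2010\/}: Primary 35R11; Secondary 26A33, 35A01, 35A02, 35D30,
45D05.

\smallskip
\noindent{\it Key Words and Phrases\/}: Subdiffusion, weak solution, fractional
product rule, Mittag--Leffler function, Neumann series.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial-boundary value problem
\begin{gather}
\partial_tu-\nabla\cdot\bigl(\kappa\nabla\partial_t^{1-\alpha}u
  -\vec F\partial_t^{1-\alpha}u-\vec Gu\bigr)+a\partial_t^{1-\alpha}u+bu=g
  \quad\text{in $\Omega\times(0,T]$,}\label{eq: FPDE}\\
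u=0\quad\text{on $\partial\Omega\times(0,T]$,}\qquad
u(\cdot,0)=u_0\quad\text{in $\Omega$,}\label{eq: ibc}
\end{gather}
where $0<\alpha<1$ and $\Omega\subseteq\R^d$ is a bounded Lipschitz domain.
Here $\partial_t^{1-\alpha}=\partial_t\FI^\alpha$ is the Riemann--Liouville
derivative, and for $\mu>0$,
\[
\FI^\mu\phi(t)=(\omega_\mu*\phi)(t)=\int_0^t\omega_\mu(t-s)\phi(s)\,ds,
\qquad\omega_\mu(t)=\frac{t^{\mu-1}}{\Gamma(\mu)}.
\]
We write $\iprod{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm
of $L_2(\Omega)$ or~$L_2(\Omega)^d$. Throughout, the matrix
$\kappa\in L_\infty(\Omega)^{d\times d}$ is independent of~$t$, symmetric and
uniformly positive definite, and the other coefficients satisfy
\begin{equation}\label{eq: coeff}
\begin{aligned}
\vec F&\in C^1\bigl([0,T];W^1_\infty(\Omega)^d\bigr),&
a&\in C^1\bigl([0,T];L_\infty(\Omega)\bigr),\\
\vec G&\in C\bigl([0,T];W^1_\infty(\Omega)^d\bigr),&
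b&\in C\bigl([0,T];L_\infty(\Omega)\bigr).
\end{aligned}
\end{equation}
The source term $g:(0,T]\to L_2(\Omega)$ is measurable, and for some positive
constants $M$~and~$\eta$,
\begin{equation}\label{eq: data}
u_0\in L_2(\Omega)\quad\text{and}\quad
\|g(t)\|\le Mt^{\eta-1}\quad\text{for $0<t\le T$.}
\end{equation}

Two special cases have received particular attention:
\begin{itemize}
\item the subdiffusion equation, in which $\vec F$, $\vec G$, $a$ and $b$
vanish, and which can be solved by separation of
variables~\cite{McLean2010,SakamotoYamamoto2011};
\item the fractional Fokker--Planck equation with a time-dependent
force~\cite{HenryLanglandsStraka2010}, in which $\vec G$, $a$ and $b$ vanish.
\end{itemize}
For the general case we adopt the weak formulation of McLean, Mustapha, Ali and
Knio~\cite{MMAK}, which results from integrating \eqref{eq: FPDE} in time and
then integrating by parts. With $f=u_0+\FI^1g$, it reads
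\begin{equation}\label{eq: weak}
\iprod{u(t),v}+\iprod{\kappa\nabla\FI^\alpha u(t),\nabla v}
-\iprod{\vec B_1u(t),\nabla v}+\iprod{B_2u(t),v}=\iprod{f(t),v}
\end{equation}
for all $v\in H^1_0(\Omega)$, where, with a prime denoting a time derivative,
\begin{equation}\label{eq: B1 B2}
\begin{aligned}
\vec B_1\phi&=\vec F\,\FI^\alpha\phi-\FI^1(\vec F'\,\FI^\alpha\phi)
  +\FI^1(\vec G\phi),\\
B_2\phi&=a\,\FI^\alpha\phi-\FI^1(a'\,\FI^\alpha\phi)+\FI^1(b\phi).
\end{aligned}
\end{equation}
The boundary condition is expressed by requiring
$\FI^\alpha u(t)\in H^1_0(\Omega)$.

Assuming \eqref{eq: data}, and taking $\vec F$, $\vec G$ of class~$C^2$ and
$a$, $b$ of class~$C^1$ in time, those authors
proved~\cite[Theorems~4.1 and~4.2]{MMAK} that \eqref{eq: weak} has a unique
solution, and that
\begin{equation}\label{eq: stability}
\|u(t)\|+t^{\alpha/2}\|\nabla u(t)\|\le C\bigl(\|u_0\|+Mt^\eta\bigr)
\quad\text{for $0<t\le T$.}
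\end{equation}
Their proof runs through a Galerkin approximation, a chain of energy estimates
for it and for its weighted time derivative, an equicontinuity lemma and a
passage to the limit. Shorter energy arguments are available for the
Fokker--Planck case. Le, McLean and Stynes~\cite{LeMcLeanStynes2019} combine the
Galerkin method with the Aubin--Lions--Simon lemma; for $u_0\in L_2(\Omega)$
their bounds are in~$L_2$ with respect to time. McLean and
Mustapha~\cite{McLeanMustapha2020} obtain the pointwise
bound~\eqref{eq: stability}, with a constant that does not blow up
as~$\alpha\to1$. Fritz~\cite{Fritz2023}, also by the Galerkin method, treats
forces that are merely bounded, with $u_0\in H^1_0(\Omega)$. Mild and classical
solutions of the Fokker--Planck equation are also studied by Peng and
Zhou~\cite{PengZhou2022}; we have not had access to the text of that paper and
make no comparison with it.

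The recognized obstacle to a direct approach is that a time-dependent
coefficient does not commute with~$\partial_t^{1-\alpha}$, so that
\eqref{eq: FPDE} does not reduce to the usual Caputo
equation~\cite{LeMcLeanStynes2019,Fritz2023}. Our observation is that the
commutator is harmless. Write \eqref{eq: FPDE} as
$\partial_tu+(A+P)\partial_t^{1-\alpha}u+Qu=g$, where
$A=-\nabla\cdot(\kappa\nabla\,\cdot\,)$ and where $P(t)$ and $Q(t)$ are
first-order operators in space. Formally,
\begin{equation}\label{eq: product}
P\partial_t^{1-\alpha}u=\partial_t^{1-\alpha}(Pu)
  +\int_0^t\omega_\alpha'(t-s)\bigl[P(t)-P(s)\bigr]u(s)\,ds,
\end{equation}
and the kernel in the last term is $O\bigl((t-s)^{\alpha-1}\bigr)$, hence
integrable. In Duhamel's formula for $\partial_t+A\partial_t^{1-\alpha}$, the
derivative in $\partial_t^{1-\alpha}(Pu)$ can be transferred to the solution
operator. What remains is a Volterra equation in which no time derivative
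of~$u$ occurs, and whose kernel is $O\bigl((t-s)^{\alpha/2-1}\bigr)$ as an
operator on~$L_2(\Omega)$ and also as an operator on~$H^1_0(\Omega)$.

The ingredients are known. The product rule~\eqref{eq: product}, for a scalar
multiplier and a regular kernel, appears in
Zacher~\cite[Lemma~2.5]{Zacher2013}. The solution operators are those
of~\cite{McLean2010,SakamotoYamamoto2011}. Using them to treat lower-order
terms as a perturbation is standard for Caputo equations; see Gorenflo, Luchko
and Yamamoto~\cite[Section~4]{GLY} and Li, Huang and Yamamoto~\cite{LHY}. The
iteration of weakly singular kernels is as in Henry~\cite[\S7.1]{Henry1981}. Our
contribution is to combine them so as to cover~\eqref{eq: FPDE}. We prove
everything that we need from these sources, and use no result of~\cite{MMAK}.

Section~\ref{sec: prelim} contains three elementary lemmas. In
Section~\ref{sec: Volterra} we derive the Volterra equation and solve it, and in
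Section~\ref{sec: weak} we deduce existence and uniqueness for~\eqref{eq: weak}
(Theorems \ref{thm: existence}~and~\ref{thm: uniqueness}). Besides recovering
all assertions of \cite[Theorems~4.1 and~4.2]{MMAK} under the weaker
hypotheses~\eqref{eq: coeff}, the argument gives strong continuity at~$t=0$,
uniqueness in a larger class, and a constant in~\eqref{eq: stability} that stays
bounded as~$\alpha\to1$.

\section{Preliminaries and notations}\label{sec: prelim}

Let $\varphi_1$, $\varphi_2$, \dots be an orthonormal basis of~$L_2(\Omega)$
consisting of Dirichlet eigenfunctions of~$A$. Thus,
$\varphi_m\in H^1_0(\Omega)$ and
$\iprod{\kappa\nabla\varphi_m,\nabla v}=\lambda_m\iprod{\varphi_m,v}$ for
$v\in H^1_0(\Omega)$, with $\lambda_m>0$. Writing $v_m=\iprod{v,\varphi_m}$, we
equip the spaces $\dot H^{-1}=H^{-1}(\Omega)$, $\dot H^0=L_2(\Omega)$ and
$\dot H^1=H^1_0(\Omega)$ with the norms
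\[
\|v\|_r^2=\sum_{m=1}^\infty\lambda_m^rv_m^2,\qquad r\in\{-1,0,1\}.
\]
Then $\|v\|_0=\|v\|$, and $\|v\|_1=\iprod{\kappa\nabla v,\nabla v}^{1/2}$ is
equivalent to~$\|\nabla v\|$. We abbreviate $L_p\bigl((0,T);X\bigr)$
to~$L_p(X)$, and put
\[
\gamma=\alpha/2.
\]
The identity $\omega_\mu*\omega_\nu=\omega_{\mu+\nu}$ will be used without
comment.

In terms of the Mittag--Leffler function
$E_{\alpha,\beta}(z)=\sum_{n=0}^\infty z^n/\Gamma(n\alpha+\beta)$, define
\[
e_m(t)=E_{\alpha,1}(-\lambda_mt^\alpha)\quad\text{and}\quad
\sigma_m(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda_mt^\alpha).
\]
Since $e_m=\sum_{n\ge0}(-\lambda_m)^n\omega_{1+n\alpha}$ and
$\sigma_m=\sum_{n\ge0}(-\lambda_m)^n\omega_{\alpha+n\alpha}$, termwise
integration gives
\begin{equation}\label{eq: Abel}
e_m+\lambda_m\FI^\alpha e_m=1\quad\text{and}\quad
\sigma_m+\lambda_m\FI^\alpha\sigma_m=\omega_\alpha.
\end{equation}
The associated operators are
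\[
\E(t)v=\sum_{m=1}^\infty e_m(t)v_m\varphi_m\quad\text{and}\quad
\Sop(t)v=\sum_{m=1}^\infty\sigma_m(t)v_m\varphi_m.
\]

\begin{lemma}\label{lem: smoothing}
There is an absolute constant~$c$ such that, for $t>0$, $i\in\{0,1\}$ and
$r$,~$r+i\in\{-1,0,1\}$,
\[
\|\E(t)v\|_{r+i}\le ct^{-i\gamma}\|v\|_r\quad\text{and}\quad
\|\Sop(t)v\|_{r+i}\le ct^{\alpha-1-i\gamma}\|v\|_r.
\]
\end{lemma}
\begin{proof}
Because $\lambda_m^{i/2}/(1+\lambda_mt^\alpha)\le t^{-i\gamma}$, it is enough to
know that
\begin{equation}\label{eq: ML}
|E_{\alpha,\beta}(-x)|\le\frac{c}{1+x}
\quad\text{for $x\ge0$ and $\beta\in\{\alpha,1\}$.}
\end{equation}
This bound is classical~\cite[Theorem~1.6]{Podlubny1999}; we recall the proof to
show that $c$ does not depend on~$\alpha$. Let $\mathcal{C}$ be the contour
formed by the arc $|z|=1$, $|\arg z|\le3\pi/4$ and the rays $|z|\ge1$,
$\arg z=\pm3\pi/4$. Insert Hankel's formula
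$1/\Gamma(\mu)=(2\pi\mathrm{i})^{-1}\int_{\mathcal{C}}e^zz^{-\mu}\,dz$ in the
power series to get
\[
E_{\alpha,\beta}(-x)=\frac{1}{2\pi\mathrm{i}}\int_{\mathcal{C}}
  \frac{e^zz^{\alpha-\beta}}{z^\alpha+x}\,dz,
\]
first for $0\le x<1$ and then, by analyticity, for all $x\ge0$.
On~$\mathcal{C}$ we have $|z^{\alpha-\beta}|\le1$ and
$|z^\alpha+x|\ge(|z|^\alpha+x)\cos(\tfrac12\alpha\arg z)\ge(1+x)\cos(3\pi/8)$,
so \eqref{eq: ML} follows.
\end{proof}

We also need two standard facts about convolutions.

\begin{lemma}\label{lem: conv}
\begin{enumerate}
\item Let $\mu>0$ and $C\ge0$. If $q\in L_1(0,T)$ and $0\le q\le C\FI^\mu q$
almost everywhere, then $q=0$ almost everywhere.
\item Let $X$ be $\dot H^0$ or $\dot H^1$, and let $k$ be one of $\E$, $\Sop$
or $\omega_\alpha$. Suppose that $1\le p<\infty$, $1/p+1/p'=1$ and
$\|k(t)\|_{X\to X}\le\rho(t)$ with $\rho\in L_{p'}(0,T)$. If $h\in L_p(X)$, then
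$k*h$ belongs to $C([0,T];X)$ and vanishes at~$t=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part~1, iteration gives $q\le C^n\FI^{n\mu}q$, so
$\|q\|_{L_1}\le C^n\omega_{1+n\mu}(T)\|q\|_{L_1}\to0$ as~$n\to\infty$. In
part~2, extend $h$ by zero to~$\R$, so that $(k*h)(t)=\int_0^Tk(s)h(t-s)\,ds$,
and use H\"older's inequality and the continuity of translation
in~$L_p(\R;X)$.
\end{proof}

For $v\in L_2(\Omega)$, define $P(t)v$ and $Q(t)v$ in $H^{-1}(\Omega)$ by
\[
\iprod{P(t)v,w}=\iprod{a(t)v,w}-\iprod{\vec F(t)v,\nabla w}\quad\text{and}\quad
\iprod{Q(t)v,w}=\iprod{b(t)v,w}-\iprod{\vec G(t)v,\nabla w}
\]
for $w\in H^1_0(\Omega)$. If $v\in H^1_0(\Omega)$, then
$Pv=\vec F\cdot\nabla v+(\nabla\cdot\vec F+a)v$ lies in~$L_2(\Omega)$, and
similarly for~$Qv$. Hence, by~\eqref{eq: coeff}, for both $j=0$ and $j=1$ the
functions $P$, $P'$ and $Q$ are continuous from~$[0,T]$ into the bounded
operators $\dot H^j\to\dot H^{j-1}$. Let $\Lambda$ be a common bound for their
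norms. The lower-order terms in~\eqref{eq: weak} add up to
$\iprod{\B u(t),v}$, where
\[
\B\phi=P\,\FI^\alpha\phi-\FI^1(P'\,\FI^\alpha\phi)+\FI^1(Q\phi).
\]
The key to our proof is the following integrated form of~\eqref{eq: product},
which requires no regularity of~$\phi$ in time.

\begin{lemma}\label{lem: product}
For $j\in\{0,1\}$ and $\phi\in L_1(\dot H^j)$, put
\[
R\phi(t)=Q(t)\phi(t)+\int_0^t\omega_\alpha'(t-s)\bigl[P(t)-P(s)\bigr]\phi(s)\,ds.
\]
Then, almost everywhere in~$(0,T)$,
\begin{gather}
\|R\phi\|_{j-1}\le\Lambda\bigl(\|\phi\|_j+\FI^\alpha\|\phi\|_j\bigr),
  \label{eq: R bound}\\
\B\phi=\FI^\alpha(P\phi)+\FI^1(R\phi).\label{eq: B split}
\end{gather}
\end{lemma}
\begin{proof}
The norm of $P(t)-P(s)$ is at most $\Lambda(t-s)$, and
$\tau|\omega_\alpha'(\tau)|=(1-\alpha)\omega_\alpha(\tau)$, which proves
\eqref{eq: R bound}. Since $\omega_\alpha(z-s)[P(z)-P(s)]\to0$ as
$z\downarrow s$, we have
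\[
\omega_\alpha(t-s)\bigl[P(t)-P(s)\bigr]=\int_s^t\Bigl(
\omega_\alpha'(z-s)\bigl[P(z)-P(s)\bigr]+\omega_\alpha(z-s)P'(z)\Bigr)\,dz,
\]
where the integrand is bounded in norm by $2\Lambda\omega_\alpha(z-s)$. Apply
both sides to~$\phi(s)$ and integrate over $0<s<t$. By Fubini's theorem,
\[
P\,\FI^\alpha\phi-\FI^\alpha(P\phi)
  =\FI^1\bigl(R\phi-Q\phi+P'\,\FI^\alpha\phi\bigr),
\]
which is~\eqref{eq: B split}.
\end{proof}

\section{The Volterra equation}\label{sec: Volterra}

We will replace \eqref{eq: weak} with the equation
\begin{equation}\label{eq: Volterra}
u+\K u=w_0,\quad\text{where}\quad
\K\phi=\Sop*(P\phi)+\E*(R\phi)\quad\text{and}\quad w_0=\E u_0+\E*g.
\end{equation}
The operators $P$ and $R$ lose one spatial derivative. The operators $\Sop$ and
$\E$ regain it, at the cost of an integrable singularity.

\begin{lemma}\label{lem: K}
There is a constant~$C_1$ such that, for $j\in\{0,1\}$ and
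$\phi\in L_1(\dot H^j)$,
\[
\|\K\phi(t)\|_j\le C_1\bigl(\FI^\gamma\|\phi\|_j\bigr)(t).
\]
The integrals defining $\K\phi(t)$ converge absolutely in~$\dot H^j$ at every
$t\in(0,T]$ for which the right-hand side is finite.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem: smoothing} with $r=j-1$ and $i=1$, and by~\eqref{eq: R bound},
\[
\|\K\phi\|_j\le c\Lambda\Bigl(t^{\gamma-1}*\|\phi\|_j
  +t^{-\gamma}*\bigl(\|\phi\|_j+\omega_\alpha*\|\phi\|_j\bigr)\Bigr)
=c\Lambda\bigl(t^{\gamma-1}+t^{-\gamma}+\theta t^\gamma\bigr)*\|\phi\|_j,
\]
where $\theta=\Gamma(1-\gamma)/\Gamma(1+\gamma)$. On~$(0,T]$ we have
$t^{-\gamma}\le T^{1-\alpha}t^{\gamma-1}$ and $t^\gamma\le Tt^{\gamma-1}$, so we
may take $C_1=c\Lambda\Gamma(\gamma)(1+T^{1-\alpha}+\theta T)$.
\end{proof}

\begin{lemma}\label{lem: equiv}
Suppose that $u\in L_1(\dot H^0)$ and that $\FI^\alpha u(t)\in\dot H^1$ for
almost every~$t$. Then $u$ satisfies \eqref{eq: weak} for almost every~$t$ if
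and only if it satisfies \eqref{eq: Volterra} for almost every~$t$.
\end{lemma}
\begin{proof}
Put $h=Pu$ and $k=g-Ru$, both of which belong to~$L_1(\dot H^{-1})$. The
$\varphi_m$ span a dense subspace of~$\dot H^1$, so \eqref{eq: weak} holds
almost everywhere if and only if it does so for each choice~$v=\varphi_m$.
By~\eqref{eq: B split}, this choice gives the scalar Abel equation
\[
u_m+\lambda_m\FI^\alpha u_m=\iprod{u_0,\varphi_m}+1*k_m-\omega_\alpha*h_m.
\]
By \eqref{eq: Abel}, one integrable solution of this equation is
\[
\iprod{u_0,\varphi_m}e_m+e_m*k_m-\sigma_m*h_m=\iprod{w_0-\K u,\varphi_m},
\]
and by part~1 of Lemma~\ref{lem: conv}, applied to the absolute value of a
difference, there is no other. Thus \eqref{eq: weak} holds almost everywhere if
and only if $u$ and $w_0-\K u$ have the same Fourier coefficients almost
everywhere.
\end{proof}

From now on, $C$ is a generic constant that depends only on $\Omega$, $T$,
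$\alpha$, $\eta$ and the coefficients in~\eqref{eq: FPDE}.

\begin{theorem}\label{thm: Volterra}
There is a measurable function $u:(0,T]\to\dot H^1$ that satisfies
\eqref{eq: Volterra} for every $t\in(0,T]$, with
\[
\|u(t)\|_j\le Ct^{-j\gamma}\bigl(\|u_0\|+Mt^\eta\bigr)
\quad\text{for $j\in\{0,1\}$ and $0<t\le T$.}
\]
\end{theorem}
\begin{proof}
Let $N(t)=\|u_0\|+Mt^\eta$. Lemma~\ref{lem: smoothing} with $r=0$ and $i=j$
gives
\[
\|w_0(t)\|_j\le ct^{-j\gamma}\|u_0\|+cM\int_0^t(t-s)^{-j\gamma}s^{\eta-1}\,ds
  \le C_0N(t)\,\omega_{1-j\gamma}(t),
\]
where, because $j\gamma<1/2$, the constant~$C_0$ can be chosen to depend only
on~$\eta$. Define $w_{n+1}=-\K w_n$ for~$n\ge0$. Since $N$ is non-decreasing,
Lemma~\ref{lem: K} and induction on~$n$ show that
\[
\|w_n(t)\|_j\le C_0C_1^nN(t)\,\omega_{1+(n-j)\gamma}(t)
\quad\text{for $0<t\le T$.}
\]
Therefore the series $u(t)=\sum_{n=0}^\infty w_n(t)$ converges absolutely
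in~$\dot H^1$ for every $t\in(0,T]$, and
\begin{equation}\label{eq: explicit}
\|u(t)\|_j\le C_0\,E_{\gamma,1-j\gamma}(C_1T^\gamma)\,t^{-j\gamma}N(t).
\end{equation}
The partial sums $U_n=w_0+\cdots+w_n$ satisfy $U_{n+1}+\K U_n=w_0$, and by
Lemma~\ref{lem: K},
\[
\|\K(u-U_n)(t)\|_1\le C_0N(t)\sum_{l\ge n+2}C_1^l\,\omega_{1+(l-1)\gamma}(t)\to0
\quad\text{as $n\to\infty$.}
\]
Hence $u(t)+\K u(t)=w_0(t)$.
\end{proof}

\section{The weak solution}\label{sec: weak}

It remains to read off the properties of~$u$. We number them as
in~\cite[Theorem~4.1]{MMAK}, where part~1 is asserted on~$(0,T]$ and part~5 in
the weak sense.

\begin{theorem}\label{thm: existence}
Under the assumptions \eqref{eq: coeff} and \eqref{eq: data}, the problem
\eqref{eq: FPDE}--\eqref{eq: ibc} has a weak solution $u:[0,T]\to L_2(\Omega)$
for which the following statements hold.
\begin{enumerate}
\item $u\in C\bigl([0,T];L_2(\Omega)\bigr)$.
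\item For $0<t\le T$, we have $u(t)\in H^1_0(\Omega)$ and
\[
\|u(t)\|+t^{\alpha/2}\|\nabla u(t)\|\le C\bigl(\|u_0\|+Mt^\eta\bigr).
\]
\item $\FI^\alpha u$, $B_2u\in C\bigl([0,T];L_2(\Omega)\bigr)$ and
$\FI^\alpha\nabla u$, $\vec B_1u\in C\bigl([0,T];L_2(\Omega)^d\bigr)$.
\item The four functions in part~3 vanish at $t=0$, and $u(0)=u_0$.
\item $\|u(t)-u_0\|\to0$ as $t\to0$. In particular,
$\iprod{u(t),v}\to\iprod{u_0,v}$ for every $v\in L_2(\Omega)$.
\item Equation~\eqref{eq: weak} holds for every $t\in[0,T]$ and every
$v\in H^1_0(\Omega)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $u$ from Theorem~\ref{thm: Volterra}, which gives part~2, and set
$u(0)=u_0$. Let $p=3/(2\alpha)$. Since $p\gamma<1$ and $1/p<\alpha$, we have
\[
u\in L_p(\dot H^1)\quad\text{and}\quad t^{\alpha-1}\in L_{p'}(0,T).
\]
In particular, $Pu\in L_p(\dot H^0)$ and $g-Ru\in L_1(\dot H^0)$. Write
\eqref{eq: Volterra} as
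\[
u=\E u_0+\E*(g-Ru)-\Sop*(Pu).
\]
By Lemma~\ref{lem: smoothing} with $r=i=0$ and part~2 of Lemma~\ref{lem: conv}
(with exponents $1$ and $p$, respectively), the two convolutions belong to
$C([0,T];\dot H^0)$ and vanish at~$t=0$. Each $e_m$ is continuous, with
$|e_m|\le c$ and $e_m(0)=1$, so by dominated convergence $\E u_0$ belongs to
$C([0,T];\dot H^0)$ and equals $u_0$ at~$t=0$. This proves parts 1~and~5.

Part~2 of Lemma~\ref{lem: conv} also shows that $\FI^\alpha u$ belongs to
$C([0,T];\dot H^1)$ and vanishes at~$t=0$. Moreover,
$\nabla\FI^\alpha u=\FI^\alpha\nabla u$. Parts 3~and~4 now follow from the
formulas~\eqref{eq: B1 B2}. Finally, \eqref{eq: weak} holds for almost every~$t$
by Lemma~\ref{lem: equiv}, and each of its terms is continuous on~$[0,T]$, which
proves part~6.
\end{proof}

\begin{remark}
In~\eqref{eq: explicit}, the constant $C_0$ is independent of~$\alpha$, whereas
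$C_1$ and $E_{\gamma,1-j\gamma}(C_1T^\gamma)$ are continuous functions of
$\alpha\in(0,1]$. Hence, for any $\alpha_0>0$, a single constant~$C$ serves in
part~2 for all $\alpha\in[\alpha_0,1)$. This confirms the expectation
in~\cite[Remark~4.1]{MMAK}; for the Fokker--Planck equation, boundedness
as~$\alpha\to1$ was shown in~\cite{McLeanMustapha2020}.
\end{remark}

\begin{theorem}\label{thm: uniqueness}
Under the same assumptions, there is, up to equality almost everywhere, at most
one $u\in L_1\bigl((0,T);L_2(\Omega)\bigr)$ such that, for almost every~$t$,
$\FI^\alpha u(t)$ belongs to~$H^1_0(\Omega)$ and \eqref{eq: weak} holds. Two such
solutions agree at every~$t$ at which both satisfy~\eqref{eq: weak}. In
particular, the weak solution is unique in the class
of~\cite[Theorem~4.2]{MMAK}, in which $u$, $\FI^\alpha u$ and
$\nabla\FI^\alpha u$ are square integrable over $\Omega\times(0,T)$.
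\end{theorem}
\begin{proof}
The difference $w$ of two solutions solves the problem with zero data, so
$w=-\K w$ almost everywhere by Lemma~\ref{lem: equiv}. Lemma~\ref{lem: K} with
$j=0$ gives $\|w\|\le C_1\FI^\gamma\|w\|$, and therefore $w=0$ almost everywhere
by part~1 of Lemma~\ref{lem: conv}. It follows that $\FI^\alpha w$, $\vec B_1w$
and $B_2w$ vanish identically. At any~$t$ where both solutions
satisfy~\eqref{eq: weak}, we are left with $\iprod{w(t),v}=0$ for all
$v\in H^1_0(\Omega)$, so $w(t)=0$.
\end{proof}

\end{document}
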